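# Data Thinning for Small Area Validation without Gaussianity or Known Variances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data thinning validates small area models by splitting each direct estimate into a training value and a test value. Kawano, Parker and Li (2026) proved that it estimates the thinned-data mean squared error without bias when the direct estimates are Gaussian with known variances. Survey estimates rarely have either property. We remove both hypotheses. For sampling errors that are sums of independent terms with six moments, we prove a bias bound that contains their theorem, requires no smoothness of the predictor, and does not grow with the number of areas. Relative to the sampling variance, the bias is generally of order $n^{-1/2}$, where $n$ is the effective area sample size. It falls to order $n^{-1}$ at the training fraction $\epsilon^*=(1-\pi)/(2-\pi)$, where $\pi$ is the sampling fraction, because the error in the estimated variance then cancels the skewness of the direct estimate. We prove matching lower bounds over all procedures that use only area-level summaries. The minimax bias has order $n^{-1}$ for training fractions up to $\epsilon^*$, order $n^{-1/2}$ between $\epsilon^*$ and one, and order one for the full data.

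## 1 Introduction

Small area estimation (SAE) supplies the local poverty, health and employment figures on which many public programs depend. These figures come from models, and different models can give materially different answers. An analyst who must choose between them often has only two numbers per area: a direct survey estimate and an estimate of its variance.

Kawano, Parker and Li (2026) showed how to validate a model from these two numbers by data thinning. Their main theorem (their Theorem 3.2) gives an unbiased estimator of the mean squared error (MSE) of any predictor fitted to the training values. It assumes exactly Gaussian direct estimates and known sampling variances. Both assumptions are least reliable in small samples, and the authors list estimated variances and non-Gaussian data as open problems. This paper determines the best accuracy that can be achieved when both are dropped.

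### 1.1 Existing Approaches and Their Limitations

The available guarantees each need at least one of the following.

- **Gaussian errors (A):** The direct estimates are exactly normal.
- **Known variances (B):** The sampling variances carry no estimation error.
- **Restricted procedures (C):** The fitted procedure is regular, or the dimension is small relative to the sample size.
- **Microdata (D):** Unit-level records are available.

The theorem of Kawano et al. (2026) needs (A) and (B). So do the exact results for the coupled bootstrap (Oliveira et al., 2024) and its antithetic versions (Liu et al., 2024; Chattopadhyay et al., 2026). Neufeld et al. (2024) compute the covariance caused by thinning with a wrong variance, and Dharamshi et al. (2025) decompose Gaussians with unknown covariance. Both keep (A).

Rivest and Belmonte (2000) estimate the full-data MSE of a differentiable small area predictor (C) through the identity of Stein (1981), and discuss adjustments for skewness and estimated variances. Dong and Li (2026) avoid Gaussianity by splitting the survey sample itself (D).

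The closest results on thinning non-Gaussian data rest on central limit theorems. Liu et al. (2024) treat asymptotically normal sufficient statistics. Rasines and Young (2023) and Perry et al. (2026) prove approximate independence of the two parts for selective inference. The bound of Perry et al. (2026) permits an estimated covariance matrix. It has order $n^{-1/2}$ at best, grows with the dimension, and applies to finite unions of convex sets (C).

### 1.2 Design-Based Data Thinning

Our analysis needs none of (A)–(D). It has two main results.

First, Theorem 3.2 bounds the bias of the thinning estimator under the sampling design. The bound is zero in the Gaussian case with known variances, so it recovers the theorem of Kawano et al. (2026). Its leading term vanishes at a training fraction $\epsilon^*$ that depends only on the sampling fraction. When that fraction is negligible, $\epsilon^*=1/2$.

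Second, Theorem 4.1 finds the minimax bias for every fixed training fraction in $(0,1]$. The minimum is taken over all ways of constructing training data and all MSE estimators. Thinning attains the optimal order, and exact unbiasedness is impossible. To our knowledge, both the cancellation at $\epsilon^*$ and the lower bounds are new.

Section 2 gives background and a motivating calculation. Section 3 develops the upper bounds, Section 4 gives the minimax result, and Section 5 discusses limitations. The two longer proofs are in the Appendix.

## 2 Background

### 2.1 Gaussian Data Thinning

There are $m$ areas with fixed unknown means $\theta_i$. The direct estimate $y_i$ is unbiased for $\theta_i$ and has variance $d_i>0$. For a training fraction $\epsilon\in(0,1)$ and independent standard normal variables $W_i$, the rescaled training and test values of Neufeld et al. (2024) are
$$
x_i=y_i+\sqrt{\tfrac{1-\epsilon}{\epsilon}d_i}\;W_i,\qquad z_i=y_i-\sqrt{\tfrac{\epsilon}{1-\epsilon}d_i}\;W_i. \tag{1}
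$$
Let $\hat\theta$ be computed from $x=(x_1,\dots,x_m)$. If the $y_i$ are independent $N(\theta_i,d_i)$ variables, then $x$ and $z$ are independent. Kawano et al. (2026) deduce that
$$
\mathbb E\Big[\frac1m\sum_i\Big\{(\hat\theta_i-z_i)^2-\frac{d_i}{1-\epsilon}\Big\}\Big]=\frac1m\sum_i\mathbb E(\hat\theta_i-\theta_i)^2 . \tag{2}
$$

### 2.2 Motivating Example: A Skewed Sample Mean

In practice, $d_i$ in (1) is replaced by an unbiased estimate $\hat d_i$. Consider one area and drop its index. The values $x$ and $z$ remain uncorrelated, but averaging over $W$ gives
$$
\mathbb E\big[(z-\theta)(x-\theta)^2\big]=\mathbb E(y-\theta)^3+\Big(\frac1\epsilon-3\Big)\operatorname{Cov}(y,\hat d). \tag{3}
$$
A nonlinear predictor can therefore be correlated with the test error.

Suppose that $y$ is the mean of $n$ independent draws with third central moment $\mu_3$, and that $\hat d$ is its usual variance estimate. Then $\mathbb E(y-\theta)^3$ and $\operatorname{Cov}(y,\hat d)$ both equal $\mu_3/n^2$. Hence (3) vanishes at $\epsilon=1/2$, whatever the population. The next section shows that this cancellation improves the order of the bias for every predictor at once.

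## 3 MSE-Based Validation under the Sampling Design

### 3.1 Assumptions and Conventions

We write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$ and $\bar d=m^{-1}\sum_i d_i$. Expectations cover both sampling and thinning.

**Assumption 3.1** (Independent contributions). The areas are sampled independently, and
$$
y_i=\theta_i+\sum_k\xi_{ik},\qquad \hat d_i=\sum_k v_{ik}+r_i\ \ge 0 .
$$
The sums are finite and the pairs $(\xi_{ik},v_{ik})$ are independent over $k$. We have $\mathbb E\xi_{ik}=0$, $v_{ik}\ge0$, $\mathbb Ev_{ik}=\mathbb E\xi_{ik}^2$ and $\mathbb Er_i=0$. The *effective sample size* $n_i\ge1$ is a number for which
$$
\sum_k\mathbb E\max(\xi_{ik}^6,v_{ik}^3)\le \frac{d_i^3}{n_i^2},\qquad \|r_i\|_3\le \frac{d_i}{n_i}.
$$

The remainder $r_i$ may depend on the whole sample of area $i$. Define
$$
\kappa_i=\sum_k\mathbb E\xi_{ik}^3,\qquad c_i=\sum_k\mathbb E[\xi_{ik}v_{ik}].
$$
Hölder's inequality gives $|\kappa_i|,|c_i|\le 2d_i^{3/2}n_i^{-1/2}$. We say that area $i$ has *sampling fraction* $\pi\in[0,1)$ if
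$$
(1-\pi)\kappa_i=(1-2\pi)c_i . \tag{4}
$$
The first two examples below explain the name.

1. *Poisson sampling.* Let $y=\sum_k I_ka_k$ be a Horvitz–Thompson estimator, with weighted values $a_k$ and independent $I_k\sim\mathrm{Bernoulli}(\pi_k)$. Take $\xi_k=(I_k-\pi_k)a_k$, $v_k=I_k(1-\pi_k)a_k^2$ and $r=0$. The moment condition holds with $n=d/(2\max_k a_k^2)$. Also,
$$
\kappa=\sum_k\pi_k(1-\pi_k)(1-2\pi_k)a_k^3,\qquad c=\sum_k\pi_k(1-\pi_k)^2a_k^3,
$$
so (4) holds when all $\pi_k$ equal $\pi$.

2. *Sampling with replacement.* Let $y$ be the mean of $N$ independent, identically distributed draws $X_k$, which may be weighted cluster totals. Take $\xi_k=(X_k-\theta)/N$ and $v_k=\xi_k^2$. The usual variance estimator has $r=\{\sum_kv_k-(y-\theta)^2\}/(N-1)$. By Rosenthal's inequality, $n$ can be taken proportional to $N$, with a constant depending on the standardized sixth moment. Here (4) holds with $\pi=0$.

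3. *Stratified sampling.* Each stratum can serve as one term, under any within-stratum design with a nonnegative unbiased variance estimator.

4. *Gaussian errors with known variance.* Take $N$ terms with $\xi_k\sim N(0,d/N)$ and $v_k=d/N$. Then $\kappa=c=0$, and $n=N/4$ can be arbitrarily large.

### 3.2 MSE Estimation with Estimated Variances

We let the variance of the thinning noise be a measurable function $\tau_i$ of the variance estimate.

**Algorithm 1** (Design-based data thinning).

1. Draw independent $W_i\sim N(0,1)$.
2. Set $x_i=y_i+\tau_i(\hat d_i)^{1/2}W_i$ and $z_i=y_i-\hat d_i\,\tau_i(\hat d_i)^{-1/2}W_i$, with $0/0=0$.
3. Fit $\hat\theta$ to the training values and return
$$
\widehat{\mathrm{MSE}}=\frac1m\sum_i\Big\{(\hat\theta_i-z_i)^2-\hat d_i-\frac{\hat d_i^{\,2}}{\tau_i(\hat d_i)}\Big\}.
$$

The target is the thinned-data error $\mathrm{MSE}_\tau=m^{-1}\sum_i\mathbb E(\hat\theta_i-\theta_i)^2$, assumed finite. The choice $\tau_i(u)=(1-\epsilon)u/\epsilon$ gives the procedure (1)–(2) with $\hat d_i$ in place of $d_i$. We call it *plug-in thinning*.

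For $K\ge2$, call $\tau_i$ *$K$-regular* if $\tau_i(u)\ge u/K$ for all $u\ge0$, $\tau_i(d_i)\le Kd_i$, and $\tau_i$ is affine with slope $s_i\in[0,K]$ on $|u-d_i|\le d_i/K$. Plug-in thinning is $K$-regular with $K$ depending only on $\epsilon$.

A *predictor* has the form $\hat\theta_i=g_i(x_i,O_i)$. Here $g_i$ is any measurable function, and $O_i$ is independent of the sample and thinning noise of area $i$. Thus $O_i$ may contain covariates, Monte Carlo draws, and all the data from other areas, including a variance function fitted to them. Section 3.4 treats predictors that also use $\hat d_i$.

**Theorem 3.2** (Bias of the thinning estimator). *Suppose that Assumption 3.1 holds and that each $\tau_i$ is $K$-regular. Put $\gamma_i=\kappa_i+(s_i-2)c_i$. For every $m$ and every predictor,*
$$
\big|\mathbb E\,\widehat{\mathrm{MSE}}-\mathrm{MSE}_\tau\big|\le C_K\,\mathrm{MSE}_\tau^{1/2}\Big\{\frac1m\sum_i\Big(\frac{\gamma_i^2}{d_i^2}+\frac{d_i}{n_i^2}\Big)\Big\}^{1/2},
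$$
*where $C_K$ depends only on $K$.*

In Example 4, $\gamma_i=0$ and we may let $n_i\to\infty$. This gives (2).

The proof replaces independence of the training and test values by an expansion of the regression of one on the other. For later use, we also condition on a perturbed variance estimate
$$
\tilde d_i=\hat d_i\exp(\rho W_i'),
$$
where $W_i'$ is a further independent standard normal variable and $\rho\in[1/K,1]$.

**Proposition 3.3** (Regression of test on training). *Under the conditions of Theorem 3.2,*
$$
\Big\|\,\mathbb E\Big[z_i-\theta_i-\frac{\gamma_i(W_i^2-1)}{2\tau_i(d_i)}-\frac{c_iW_i'}{\rho d_i}\ \Big|\ x_i,\tilde d_i\Big]\Big\|_2\le \frac{C_K\sqrt{d_i}}{n_i}.
$$

The proof is in Appendix A.

*Proof of Theorem 3.2.* Let $\mu_i=\mathbb E[z_i-\theta_i\mid x_i]$. Conditioning on $O_i$ as well does not change $\mu_i$. Since $\mathbb E(z_i-\theta_i)^2=\mathbb E[\hat d_i+\hat d_i^{\,2}/\tau_i(\hat d_i)]$, expanding the square gives
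$$
\mathbb E\,\widehat{\mathrm{MSE}}-\mathrm{MSE}_\tau=-\frac2m\sum_i\mathbb E\big[\mu_i(\hat\theta_i-\theta_i)\big]. \tag{5}
$$
Apply Proposition 3.3 with $\rho=1$ and condition on $x_i$ alone. The term in $W_i'$ disappears, so
$$
\|\mu_i\|_2\le C_K\big(|\gamma_i|/d_i+\sqrt{d_i}/n_i\big). \tag{6}
$$
The result follows from (5), (6) and the Cauchy–Schwarz inequality. ∎

### 3.3 The Choice of Training Fraction

**Corollary 3.4** (Second-order accuracy). *Suppose that every area has sampling fraction $\pi$ and $n_i\ge n$. Let $\epsilon^*=(1-\pi)/(2-\pi)$. Plug-in thinning satisfies*
$$
\big|\mathbb E\,\widehat{\mathrm{MSE}}-\mathrm{MSE}_\tau\big|\le C_\epsilon\,(\bar d\;\mathrm{MSE}_\tau)^{1/2}\Big(\Big|\frac1\epsilon-\frac1{\epsilon^*}\Big|\frac1{\sqrt n}+\frac1n\Big).
$$

*Proof.* By (4), $\gamma_i=c_i\{s_i-1/(1-\pi)\}$. With $s_i=1/\epsilon-1$, this equals $c_i(1/\epsilon-1/\epsilon^*)$. Now use $|c_i|\le2d_i^{3/2}n^{-1/2}$. ∎

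Unequal inclusion probabilities have little effect when they are small. In Example 1 with all $\pi_k\le\pi_{\max}\le1/2$, the even split gives $\gamma=-\sum_k\pi_k^2(1-\pi_k)a_k^3$. Hence $|\gamma|\le\sqrt2\,\pi_{\max}\sum_k\mathbb Ev_k^{3/2}$, and the corollary holds with last factor $\pi_{\max}n^{-1/2}+n^{-1}$.

**Remark 3.5** (The leading term is sharp). For a given population, the predictor $\theta_i+\mu_i$ attains equality when Cauchy–Schwarz is applied to (5). Under plug-in thinning, (3) gives $\mathbb E[\mu_i(x_i-\theta_i)^2]=\gamma_i+O(d_i^{3/2}/n_i)$. Rosenthal's inequality gives $\|(x_i-\theta_i)^2\|_2\le Cd_i$. Therefore
$$
\|\mu_i\|_2\ge C^{-1}|\gamma_i|/d_i-C\sqrt{d_i}/n_i .
$$
If the true variance is used for thinning, then $c_i=0$ and $\gamma_i=\kappa_i$ for every $\epsilon$. For skewed populations, thinning at $\epsilon^*$ with the estimated variance thus has a smaller order of worst-case bias than thinning with the true variance.

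**Remark 3.6** (Other fractions from a rough variance guess). The cancellation needs only the slope $s_i=1/(1-\pi)$. Given a fixed guess $d_i^\circ$ and $\alpha=(1-\epsilon)/\epsilon$, take
$$
\tau_i(u)=\max\Big\{\alpha d_i^\circ+\frac{u-d_i^\circ}{1-\pi},\ \frac{\alpha u}2\Big\}.
$$
Then $\tau_i(d_i^\circ)=\alpha d_i^\circ$, and $\gamma_i=0$ whenever $d_i/d_i^\circ$ lies in a fixed neighborhood of one. For example, $\pi=0$ and $\epsilon=0.6$ give $\tau_i(u)=\max\{u-d_i^\circ/3,\,u/3\}$. This is 6-regular with slope one for all $d_i\ge0.6\,d_i^\circ$, so the bias has order $n^{-1}$ on that whole range.

### 3.4 Predictors That Use Their Own Variance Estimate

Arbitrary dependence on $\hat d_i$ cannot be allowed. Under equal-probability Poisson sampling of a binary variable, $\hat d_i$ is proportional to $y_i$. A predictor could then return $y_i$, and the bias would be $-2\bar d$. The perturbed estimate $\tilde d_i$ avoids this problem.

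**Corollary 3.7.** *Use plug-in thinning under the conditions of Corollary 3.4, and allow $\hat\theta_i=g_i(x_i,\tilde d_i,O_i)$. The following hold with $C$ depending only on $\epsilon$, $\pi$ and $K$.*

*(i) The absolute bias is at most $C(\bar d\;\mathrm{MSE}_\tau)^{1/2}n^{-1/2}$.*

*(ii) Suppose that each area also releases a sample statistic $q_i$ with $\|q_i-c_i/d_i\|_2\le K\sqrt{d_i}/n$. Put*
$$
V_i=\frac{s_i-1/(1-\pi)}{2s_i}(W_i^2-1)+\frac{W_i'}{\rho}.
$$
*Replace $z_i$ by $z_i-q_iV_i$, and subtract $q_i^2\,\mathbb EV_i^2$ from the $i$th summand of $\widehat{\mathrm{MSE}}$. Then, for every $\epsilon$, the absolute bias is at most $C(\bar d\;\mathrm{MSE}_\tau)^{1/2}n^{-1}$.*

*Proof.* Identity (5) holds with conditioning on $(x_i,\tilde d_i)$, so Proposition 3.3 gives (i). For (ii), $V_i$ is centered, uncorrelated with $W_i$, and independent of the sample. Thus (5) also holds for the modified estimator and test value. The two terms subtracted in Proposition 3.3 sum to $(c_i/d_i)V_i$. This differs from $q_iV_i$ by at most $C\sqrt{d_i}/n$ in $L^2$. ∎

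Under Poisson sampling one may take $q=\sum_kI_k(1-\pi)^2a_k^3/\hat d$; see the end of Appendix A.

### 3.5 The Estimation Error

The bias matters because the remaining error averages out over areas.

**Proposition 3.8.** *Under the conditions of Theorem 3.2, let $\hat\theta$ be a function of $x$. Suppose that $d_i\le1$ and $\mathbb E(\hat\theta_i-\theta_i)^4\le K$ for all $i$. Then*
$$
\mathbb E\Big|\widehat{\mathrm{MSE}}-\frac1m\sum_i(\hat\theta_i-\theta_i)^2\Big|\le C_K\Big(m^{-1/2}+\max_i\|\mu_i\|_2\Big).
$$

*Proof.* Write $\delta_i=\hat\theta_i-\theta_i$. The difference is the average over $i$ of
$$
\big\{(z_i-\theta_i)^2-\hat d_i-\hat d_i^{\,2}/\tau_i(\hat d_i)\big\}-2(z_i-\theta_i-\mu_i)\delta_i-2\mu_i\delta_i .
$$
The first terms are centered and independent. The second terms are centered and uncorrelated, because the $z_i$ are independent given $x$. Both have bounded variances by the inequalities of Rosenthal and Cauchy–Schwarz. The third term has $L^1$ norm at most $C_K\|\mu_i\|_2$. ∎

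In the setting of Corollary 3.4, the error is therefore $O(m^{-1/2}+n^{-1})$ at $\epsilon^*$. At other fixed fractions the bound is $O(m^{-1/2}+n^{-1/2})$.

## 4 The Optimal Tradeoff between Bias and Training Fraction

One might hope that a different randomization, or a different estimator, could restore exact unbiasedness. We now show that none can improve the orders in Corollary 3.4.

Let $\mathcal C_n$ be the class of $m$-area surveys that satisfy Assumption 3.1 with sampling fraction $\pi$, $n_i\ge n$ and $d_i\le1$. The last condition fixes the units.

A *training rule* is any map, possibly randomized, from the released data $(y_i,\hat d_i)_{i\le m}$ to $x\in\mathbb R^m$. It may pool areas. It *retains the fraction* $\epsilon$ if $\mathbb E(x_i-\theta_i)^2\le d_i/\epsilon$ for every $i$ and every survey in $\mathcal C_n$.

For measurable $f$ with $|f|\le1$, let $\mathrm{MSE}(f)$ be the MSE of the predictor $\hat\theta_i=x_i+f(x_i)$. Define
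$$
B_n(\epsilon)=\inf_{\text{rules retaining }\epsilon}\ \sup_f\ \inf_T\ \sup_{\mathcal C_n}\ \big|\mathbb ET-\mathrm{MSE}(f)\big| .
$$
Here $T$ is any integrable, possibly randomized, function of the released data and $x$. Its variance is unrestricted. For $\epsilon=1$ we take the rule $x=y$, so that $B_n(1)$ concerns the full-data MSE.

**Theorem 4.1** (Minimax bias). *Fix $\pi\in[0,1)$ and $\epsilon\in(0,1]$. For all $n\ge n_0(\pi,\epsilon)$ and all $m\ge1$,*
$$
B_n(\epsilon)\asymp\begin{cases}n^{-1},&0<\epsilon\le\epsilon^*,\\ n^{-1/2},&\epsilon^*<\epsilon<1,\\ 1,&\epsilon=1,\end{cases}
$$
*with constants depending only on $\pi$ and $\epsilon$. For $\epsilon<1$, plug-in thinning at the fraction $\max(\epsilon,\epsilon^*)$ attains the rate.*

*Proof.* Let $\epsilon<1$. The stated rule retains $\epsilon$ and has $\mathrm{MSE}(f)\le2/\epsilon+2$. Corollary 3.4 gives the upper bounds. The lower bounds are proved in Appendix B.

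Let $\epsilon=1$. Since $0\le\mathrm{MSE}(f)\le4$, we have $B_n(1)\le2$. For the lower bound, put $N=\lceil n\rceil$. Let $U$ and $V$ be independent sums of $N$ and $2N$ random signs, each scaled to have variance one. Since $\sqrt2$ is irrational, $U+V$ determines $U$. We may therefore choose $f$ with $f(U+V)=\operatorname{sign}(U)$.

Consider two priors, applied independently to each area. Under the first, the mean is distributed as $V$ and the sampling error as $U$. Under the second, the roles are exchanged. In both cases $\hat d=d=1$ and $\kappa=c=0$, so all these surveys lie in $\mathcal C_n$.

The released data have the same law under both priors. The prior means of $\mathrm{MSE}(f)$ differ by
$$
\mathbb E(U+\operatorname{sign}U)^2-\mathbb E(V+\operatorname{sign}U)^2=2\,\mathbb E|U| .
$$
Hence $B_n(1)\ge\mathbb E|U|\ge(\mathbb EU^2)^{3/2}(\mathbb EU^4)^{-1/2}\ge3^{-1/2}$. ∎

**Remark 4.2.** Appendix B uses only the predictors $x_i\pm\cos(tx_i)$ and $x_i\pm\sin(tx_i)$, for one fixed $t$. The rule $x=y$ retains every $\epsilon<1$. Thus even for analytic predictors, the full-data MSE cannot be estimated with bias $o(n^{-1/2})$ uniformly over $\mathcal C_n$. The MSE at the fraction $\epsilon^*$ can be estimated with bias $O(n^{-1})$.

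## 5 Discussion and Future Work

Data thinning remains accurate when direct estimates are discrete or skewed and their variances are estimated. Kawano et al. (2026) recommend training fractions between 0.5 and 0.7, balancing estimator variance against the gap between the thinned-data and full-data MSE. Our results add a third consideration. For small sampling fractions, bias under the design favors the lower end of that range. A larger fraction can reach the same order with a rough variance guess (Remark 3.6) or one more released statistic (Corollary 3.7). Theorem 4.1 shows that some such extra information is necessary.

The results have limitations. The constants are not optimized, and we do not track their growth as $\epsilon\to1$. Assumption 3.1 requires unbiased direct estimates, so it does not cover ratio estimators or transformed estimates. It also gives no useful bound for a single large stratum sampled without replacement. Extensions to these cases, and the optimal rate when more sample moments are released, remain open.

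## Appendix

### A Proof of Proposition 3.3: Regression of Test on Training

The proof uses the leave-one-out Taylor expansion of Stein's method (see Barbour, 1986). Conditional expectations and Gaussian integration by parts have been used to control smoothed sums by Nourdin et al. (2013) and Bonis (2020). Here the smoothing variance itself depends on the sum.

Drop the area index, and shift and rescale so that $\theta=0$ and $d=1$. Write
$$
\lambda=1/n,\qquad v=\sum_kv_k,\qquad \omega_k=\max(|\xi_k|,\sqrt{v_k}).
$$
We have $\sum_k\mathbb E\omega_k^2\le2$ and $\sum_k\mathbb E\omega_k^6\le\lambda^2$. The inequalities of Hölder and Rosenthal give
$$
\sum_k\mathbb E\omega_k^4\le2\lambda,\qquad \|y\|_6+\|\hat d\|_3\le C,\qquad |\kappa|+|c|+\|\hat d-1\|_2\le C\sqrt\lambda. \tag{7}
$$

**Lemma A.1.** *For $0<b\le1/2$,* $\ \mathbb E\big[(1+y^2+\hat d)\,\mathbf 1\{|\hat d-1|>b\}\big]\le C_b\lambda^2$.

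*Proof.* By (7) we may assume that $\lambda$ is small. Put $\eta=b/12$. The event $|\hat d-1|>b$ is covered by
$$
E_1=\{|r|>b/2\},\qquad E_2=\Big\{\Big|\sum_k\min(v_k,\eta)-1\Big|>b/2\Big\},\qquad E_3=\bigcup_k\{v_k>\eta\}\setminus E_1 .
$$
Markov's inequality gives $\mathbb P(E_1)\le C_b\lambda^3$.

The sum in $E_2$ has variance at most $2\lambda$, and its mean is within $\lambda^2/\eta^2\le b/4$ of one. For independent centered summands bounded by $\eta$, with total variance at most $\sigma^2$, Bennett's inequality bounds the probability of a deviation $t$ by $2\{3\sigma^2/(\eta t)\}^{t/\eta}$. Taking $t=b/4=3\eta$ gives $\mathbb P(E_2)\le C_b\lambda^3$. Since $\|1+y^2+\hat d\|_3\le C$, Hölder's inequality bounds the contribution of $E_1\cup E_2$ by $C_b\lambda^2$.

On $E_3$ we have $\hat d\le v+1$. By independence over $k$, its contribution is at most
$$
\sum_k\mathbb E\big[(2+y^2+v)\mathbf 1\{v_k>\eta\}\big]\le\sum_k\mathbb E\big[(4+2\omega_k^2)\mathbf 1\{\omega_k^2>\eta\}\big]\le C_b\lambda^2. \qquad ∎
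$$

From now on, constants depend only on $K$. Fix $b\le1/(4K)$ so small that $\max_J\tau\le\frac32\min_J\tau$ on $J=[1-4b,1+4b]$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to one on $|u-1|\le b$, and zero outside $|u-1|<2b$. Put
$$
H=\frac{\gamma(W^2-1)}{2\tau(1)}+\frac{cW'}\rho .
$$
Since $\|z-H\|_2\le C$, we may again assume that $\lambda$ is small.

**Step 1: Reduction to bounded test functions.** Given the sample, $z$ has second moment at most $y^2+K\hat d$. Lemma A.1 therefore gives $\|z\{1-\chi(\hat d)\}\|_2\le C\lambda$. By duality, it suffices to prove
$$
\big|\mathbb E[\{z\chi(\hat d)-H\}f]\big|\le C\lambda \tag{8}
$$
for every $f=f(x,\tilde d)$ with $\|f\|_2\le1$.

We have $\|z\chi(\hat d)-H\|_6\le C$ and $\mathbb P(|f|>\lambda^{-3/2})\le\lambda^3$. By Hölder's inequality with exponents $6,2,3$, this event contributes at most $C\lambda$ to (8). We may thus assume that $|f|\le\lambda^{-3/2}$ everywhere.

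**Step 2: A bound on derivatives.** For $a\in\mathbb R$ and $u\ge0$, let
$$
f_{a,u}=f\big(a+\tau(u)^{1/2}W,\ ue^{\rho W'}\big),\qquad F(a,u)=\mathbb Ef_{a,u},\qquad G(a,u)=\|f_{a,u}\|_2 .
$$
Then $\mathbb EG(y,\hat d)^2\le1$. For every partial derivative $D$ of order at most three, including order zero, we claim that
$$
|DF(a',u')|\le C\,G(a,u)\qquad\text{if } u,u'\in J\text{ and }|a-a'|\le1. \tag{9}
$$
Indeed, $F(a,u)$ is the integral of $f(\cdot,\exp(\cdot))$ against the product normal density $p_{a,u}$ with means $(a,\log u)$ and variances $(\tau(u),\rho^2)$. By Cauchy–Schwarz,
$$
|DF(a',u')|^2\le G(a,u)^2\int (Dp_{a',u'})^2/p_{a,u}.
$$
The function $Dp_{a',u'}$ is $p_{a',u'}$ times a polynomial in the centered variables, with bounded degree and coefficients. The means differ by a bounded amount, the variances lie in a fixed compact subset of $(0,\infty)$, and $\tau(u')\le\frac32\tau(u)$. The last integral is therefore bounded, which proves (9).

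Set $\Phi(a,u)=\chi(u)F(a,u)$, extended by zero to a smooth function on $\mathbb R^2$. Let
$$
\bar G=C\big(G(y,\hat d)+\lambda^{-3/2}\mathbf 1\{|r|>b\}\big).
$$
Since $\mathbb P(|r|>b)\le C\lambda^3$, we have $\|\bar G\|_2\le C$.

With its constant large enough, $\bar G$ bounds all derivatives of $\Phi$ up to order three on two sets: the square of half-width $b$ centered at $(y,v)$, and the segment from $(y,v)$ to $(y,\hat d)$. If $|r|>b$, this follows from (9) and $G\le\lambda^{-3/2}$. If $|r|\le b$, the segment lies in the square. Either the square misses the support of $\Phi$, or $\hat d\in J$ and (9) applies with $(a,u)=(y,\hat d)$.

**Step 3: The leave-one-out expansion.** Write $P=(y,v)$ and $P_k=P-(\xi_k,v_k)$, and denote derivatives by subscripts. We show that
$$
\mathbb E[y\Phi(P)-v\Phi_a(P)]=(\kappa/2-c)\,\mathbb E\Phi_{aa}(P)+c\,\mathbb E\Phi_u(P)+O(\lambda). \tag{10}
$$
Let $G_k$ be the supremum of the absolute derivatives of $\Phi$, up to order three, on the square of half-width $b/2$ centered at $P_k$. It is independent of $(\xi_k,v_k)$. The event $A_k=\{\omega_k\le b/2\}$ has probability at least $1/2$, and $G_k\le\bar G$ on $A_k$. Hence $\mathbb EG_k\le2\,\mathbb E\bar G\le C$.

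Define $R_k$ by
$$
\xi_k\Phi(P)-v_k\Phi_a(P)=\Big\{\xi_k\Phi+(\xi_k^2-v_k)\Phi_a+\big(\tfrac12\xi_k^3-\xi_kv_k\big)\Phi_{aa}+\xi_kv_k\Phi_u\Big\}(P_k)+R_k .
$$
On $A_k$, Taylor's theorem gives $|R_k|\le C\omega_k^4G_k$. Off $A_k$, we bound each term separately and use $\omega_k>b/2$. In both cases,
$$
|R_k|\le C\omega_k^4G_k+C\omega_k^2\mathbf 1_{A_k^c}\bar G .
$$
The sum $\sum_k\omega_k^2\mathbf 1_{A_k^c}$ has independent terms, and its mean and variance are $O(\lambda^2)$. Its $L^2$ norm is thus $O(\lambda)$. Together with (7), this gives $\sum_k\mathbb E|R_k|\le C\lambda$.

Now take expectations in the braces, using the independence of $P_k$ and $(\xi_k,v_k)$. The first two terms vanish. The other two have coefficients bounded by $2\,\mathbb E\omega_k^3$. For $\Theta=\Phi_{aa}$ or $\Phi_u$, considering $A_k$ and its complement gives
$$
|\Theta(P)-\Theta(P_k)|\le C\omega_k(G_k+\bar G).
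$$
Replacing each $\mathbb E\Theta(P_k)$ by $\mathbb E\Theta(P)$ therefore costs at most $C\sum_k\mathbb E\omega_k^3\,\|\omega_k\|_2\le C\sum_k\mathbb E\omega_k^4\le C\lambda$. Summing over $k$ proves (10).

**Step 4: Conclusion.** Differentiating the normal density gives, for $u$ in the interior of $J$,
$$
F_a=\frac{\mathbb E[Wf_{a,u}]}{\tau(u)^{1/2}},\qquad F_{aa}=\frac{\mathbb E[(W^2-1)f_{a,u}]}{\tau(u)},\qquad F_u=\frac s2F_{aa}+\frac{\mathbb E[W'f_{a,u}]}{\rho u}. \tag{11}
$$
The first identity shows that $\mathbb E[z\chi(\hat d)f]=\mathbb E[y\Phi(y,\hat d)-\hat d\,\Phi_a(y,\hat d)]$.

By Step 2 and the mean value theorem, replacing $v$ by $\hat d$ on either side of (10) costs at most
$$
C\,\mathbb E[(1+|y|)\,|r|\,\bar G]\le C\,\|1+|y|\|_6\,\|r\|_3\,\|\bar G\|_2\le C\lambda .
$$
Since $\kappa/2-c+sc/2=\gamma/2$, equations (10) and (11) yield
$$
\mathbb E[z\chi(\hat d)f]=\mathbb E\Big[f\Big\{\frac{\gamma\chi(\hat d)}{2\tau(\hat d)}(W^2-1)+\frac{c\,\chi(\hat d)}{\rho\hat d}W'+c\,\chi'(\hat d)\Big\}\Big]+O(\lambda).
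$$
The functions $\chi(u)/\tau(u)$, $\chi(u)/u$ and $\chi'(u)$ are Lipschitz. At $u=1$ they equal $1/\tau(1)$, $1$ and $0$. By (7), the expression in braces is within $C(|\gamma|+|c|)\|\hat d-1\|_2\le C\lambda$ of $H$ in $L^2$. This proves (8). ∎

**The statistic $q$ under Poisson sampling.** Its numerator is $\hat c=\sum_k\xi_kv_k$, which has mean $c$ and variance at most $\lambda^2$. On $\{|\hat d-1|\le1/2\}$ we have $|q-c|\le2|\hat c-c|+2|c||\hat d-1|$, which is $O(\lambda)$ in $L^2$ by (7). Also $|\hat c|\le\sum_kv_k^{3/2}\le\hat d^{3/2}$, so $q^2\le\hat d$. Lemma A.1 then handles the complementary event, and $\|q-c\|_2\le C\lambda$.

### B Proof of Theorem 4.1: Lower Bounds for $\epsilon<1$

We use the standard method of two priors (see, for example, Cai and Low, 2011). Our priors give exactly the same law to the released data. The construction rests on one observation: a sampled unit of value $2$ has the same sum and sum of squares as four units of values $1,1,1,-1$.

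Fix a training rule that retains $\epsilon$, and let $B$ be its value of $\sup_f\inf_T\sup_{\mathcal C_n}|\mathbb ET-\mathrm{MSE}(f)|$. All constants and error terms below are independent of the rule and of $m$.

**Step 1: The populations.** Fix $\delta\in(0,1/8]$ and put $h^2=\delta/(16n)$. Let $j$ range over $\{-2,-1,1,2\}$. The population $\ell=(\ell_j)$ has $\ell_j/\pi$ units of weighted value $jh$, each sampled independently with probability $\pi$. The sample counts $N_j$ are then binomial with means $\ell_j$. For $\pi=0$, let the $N_j$ instead be independent Poisson variables with real means $\ell_j$. In both cases,
$$
y=h\sum_jjN_j,\quad \hat d=(1-\pi)h^2\sum_jj^2N_j,\qquad \theta=h\sum_jj\ell_j,\quad d=(1-\pi)h^2\sum_jj^2\ell_j .
$$
By Example 1, (4) holds and the effective sample size can be taken to be $d/(8h^2)$. For $\pi=0$ the same follows by splitting each count into many independent Poisson terms, since the sixth-moment sum then tends to $\sum_j\ell_j(jh)^6\le16h^4d$. Call $\ell$ *admissible* if $\delta/2<d<1$. Every survey made of admissible areas lies in $\mathcal C_n$.

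We use the linear coordinates $\zeta=(\theta,d,h^2\ell_2,h^2\ell_{-2})$. For $\pi>0$ the populations lie on a lattice of mesh $O(h)$ in these coordinates, and $\int$ denotes the Riemann sum over that lattice. For $\pi=0$ it denotes the Lebesgue integral. Write $\mathbb P_\ell$ and $\mathbb E_\ell$ for the law of $(y,\hat d)$ and its expectation.

**Step 2: Indistinguishable priors.**

**Lemma B.1.** *Let $\nu$ be a bounded complex function, supported on a compact set of admissible populations, with $\int\nu(\ell)\,\mathbb P_\ell=0$. For each real $t$ there is a bounded complex function $F$ such that $\Gamma(\ell)=\mathbb E_\ell F(y,\hat d)$ satisfies*
$$
\Big|\int\nu\,\theta\,\Gamma\Big|\le4B\int|\nu| . \tag{12}
$$
*Moreover, for admissible $\ell$, the function $M=e^{-\mathrm it\theta}\Gamma$ satisfies*
$$
|M|\le1,\qquad \operatorname{Re}M\ge1-\frac{t^2d}{2\epsilon}. \tag{13}
$$

*Proof.* Regard the real and imaginary parts of $\nu$ as signed measures $\nu_1$ and $\nu_2$. Each has total mass zero. Hence $\nu_k=\frac12\|\nu_k\|(\nu_k^+-\nu_k^-)$, where $\|\nu_k\|$ is the total variation norm and $\nu_k^\pm$ are priors giving the same law to $(y,\hat d)$. If $\nu_k=0$, take any two equal admissible point masses.

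The four priors
$$
\Pi_1^\pm=\tfrac12(\nu_1^\pm+\nu_2^+),\qquad \Pi_2^\pm=\tfrac12(\nu_1^++\nu_2^\pm)
$$
all give $(y,\hat d)$ one law $\mathbb Q$, and $\nu_k=\|\nu_k\|(\Pi_k^+-\Pi_k^-)$. Draw the $m$ populations independently from one of these priors. The joint law of the released data, $x$ and any estimator $T$ is the same in all four cases.

The prior mean of $T$ exists. For $\pi>0$ the priors have finite support. For $\pi=0$, $\mathbb E|T|$ is an exponential times a power series with nonnegative coefficients in the expected counts. It is finite on the open admissible set, and hence bounded on compact subsets.

Let $F_i(a,u)$ be the mean of $e^{\mathrm itx_i}$ when area $i$ releases $(a,u)$ and the other areas release independent draws from $\mathbb Q$. Put $F=m^{-1}\sum_iF_i$. Then $M(\ell)$ is an average of values $\mathbb Ee^{\mathrm it(x_i-\theta_i)}$ over surveys in $\mathcal C_n$ whose $i$th population is $\ell$. The rule retains $\epsilon$ and $\cos u\ge1-u^2/2$, so (13) follows.

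Let $f(x)$ be $\cos(tx)$ or $\sin(tx)$. The quantity
$$
\mathrm{MSE}(f)-\mathrm{MSE}(-f)=\frac4m\sum_i\mathbb E[(x_i-\theta_i)f(x_i)]
$$
can be estimated with absolute bias at most $2B'$, for any $B'>B$. Its means under $\Pi_k^+$ and $\Pi_k^-$ therefore differ by at most $4B$. The terms $x_if(x_i)$ have equal means under the two priors. Thus the real and imaginary parts of $\int\theta\Gamma\,d(\Pi_k^+-\Pi_k^-)$ are each at most $B$ in absolute value. Multiplying by $\|\nu_k\|$ and adding over $k=1,2$ gives (12). ∎

**Step 3: Two exact identities.** Let $\mathbf e_j$ be the unit vector for $\ell_j$, and define commuting operators
$$
S_jg(\ell)=g(\ell)+\frac{g(\ell+\pi\mathbf e_j)-g(\ell)}\pi .
$$
For $\pi=0$, read the quotient as $\partial g/\partial\ell_j$. If $\Gamma(\ell)=\mathbb E_\ell F(y,\hat d)$ with $F$ bounded, then
$$
S_j\Gamma(\ell)=\mathbb E_\ell F\big(y+jh,\ \hat d+(1-\pi)j^2h^2\big).
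$$
This follows by conditioning on whether the added unit is sampled, or by differentiating the Poisson probabilities. In words, $S_j$ adds one sampled unit of value $jh$. Hence the operators
$$
Q_+=S_2-S_1^3S_{-1},\qquad Q_-=S_{-2}-S_1S_{-1}^3
$$
satisfy $Q_\pm\Gamma=0$ for every such $\Gamma$.

For any $g$, we have $S_j(\theta g)=\theta S_jg+jh(1-\pi+\pi S_j)g$. Apply this to each factor of $Q_\pm$. The terms arising from $\theta S_j$ and $\pi S_j$ sum to $(\theta\pm2\pi h)Q_\pm\Gamma=0$. What remains is
$$
Q_+(\theta\Gamma)=(1-\pi)h\,(2-3S_1^2S_{-1}+S_1^3)\Gamma,\qquad Q_-(\theta\Gamma)=(1-\pi)h\,(-2+3S_1S_{-1}^2-S_{-1}^3)\Gamma .
$$
Adding and subtracting gives
$$
(Q_+\pm Q_-)(\theta\Gamma)=(1-\pi)h\,R_\pm\Gamma, \tag{14}
$$
where
$$
R_+=(S_1-S_{-1})^3,\qquad R_-=4+S_1^3+S_{-1}^3-3S_1S_{-1}(S_1+S_{-1}).
$$

**Step 4: Smooth weights.** Let $w$ and $\psi$ be smooth probability densities with compact supports in $\mathbb R$ and $(0,\delta/20)^2$. Let $\varphi$ be smooth and supported in $[\delta,3/4]$. For fixed $t$ and $L\ge1$, set
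$$
\Omega(\zeta)=e^{-\mathrm it\theta}\,L^{-1}w(\theta/L)\,\varphi(d)\,\psi(\zeta_3,\zeta_4).
$$
On its support,
$$
h^2(\ell_1+\ell_{-1})=\frac d{1-\pi}-4(\zeta_3+\zeta_4)\ge0.6\,\delta,\qquad h^2|\ell_1-\ell_{-1}|=|h\theta-2(\zeta_3-\zeta_4)|\le0.1\,\delta+O(h).
$$
For small $h$, an $O(h)$ neighborhood of the support therefore has all $\ell_j$ positive and of order $h^{-2}$, and contains only admissible populations. Summation or integration by parts produces no boundary terms.

The adjoint of $S_j$ is $S_j^*g=g+\{g(\cdot-\pi\mathbf e_j)-g\}/\pi$. Taylor's theorem gives
$$
S_j^*=1-jh\,\partial_\theta+O(h^2),\qquad S_{\pm1}^*=1\mp h\,\partial_\theta+h^2\Big\{\frac\pi2\partial_\theta^2-(1-\pi)\partial_d\Big\}+O(h^3).
$$
On smooth compactly supported functions, these remainder bounds hold together with all derivatives, so the expansions can be composed. The terms of order $1$ and $h$ cancel in $Q_\pm^*$. Thus the functions $\nu_\pm=(Q_+^*\pm Q_-^*)\Omega$ satisfy $\int|\nu_\pm|=O(h^2)$. They also satisfy $\int\nu_\pm\mathbb P_\ell=0$, because $Q_\pm\Gamma=0$ for every bounded $F$.

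With $D_\pm=S_{\pm1}^*-1$, we have $R_+^*=(D_+-D_-)^3$, while $R_-^*$ equals $-6(D_++D_-)-12D_+D_-$ plus cubic terms. Therefore
$$
R_+^*=-8h^3\partial_\theta^3+O(h^4),\qquad R_-^*=12(1-\pi)h^2\Big(\partial_d+\frac{\partial_\theta^2}{2\epsilon^*}\Big)+O(h^3).
$$
Apply Lemma B.1 to $\nu_\pm$, and call the resulting functions $\Gamma_\pm$. By (14), $\int\nu_\pm\theta\Gamma_\pm=(1-\pi)h\int\Gamma_\pm R_\pm^*\Omega$. Inequality (12) now gives, for a constant $c_0>0$ depending on $\Omega$ and $\pi$,
$$
B\ge c_0h^2\Big\{\Big|\int\Gamma_+\,\partial_\theta^3\Omega\Big|-O(h)\Big\}, \tag{15}
$$
$$
B\ge c_0h\Big\{\Big|\int\Gamma_-\Big(\partial_d+\frac{\partial_\theta^2}{2\epsilon^*}\Big)\Omega\Big|-O(h)\Big\}. \tag{16}
$$
In either integral, we may replace $\partial_\theta$ by $-\mathrm it$ at a cost of at most $C/L+o(1)$ as $h\to0$, with $C$ independent of $L$. This is because $|\Gamma_\pm|\le1$ and each positive-order derivative of $L^{-1}w(\theta/L)$ has $L^1$ norm $O(1/L)$.

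**Step 5: The bound $n^{-1}$ for every $\epsilon$.** Take $\delta=1/8$ and $t=\sqrt\epsilon$, and let $\varphi$ be a probability density. By (13), $\operatorname{Re}M\ge1/2$ on the support of $\Omega$. Hence
$$
\Big|\int\Gamma_+\,\partial_\theta^3\Omega\Big|\ge\frac{t^3}2-\frac CL-o(1).
$$
Fix $L$ large. Then (15) shows that $B$ is at least a positive constant times $h^2$, and hence times $n^{-1}$.

**Step 6: The bound $n^{-1/2}$ for $\epsilon>\epsilon^*$.** Let $\beta=t^2/(2\epsilon^*)\le1$. Let $b_0$ and $b_1$ be smooth probability densities supported in $[\delta,2\delta]$ and $[1/2,1/2+\delta]$. Take
$$
\varphi(d)=e^{\beta d}\int_0^d\{b_0(u)-b_1(u)\}\,du .
$$
This function is supported in $[\delta,3/4]$ and satisfies $\beta\varphi-\varphi'=e^{\beta d}(b_1-b_0)$. Use the lower bound in (13) on the support of $b_1$, and $|M|\le1$ on the support of $b_0$. This gives
$$
-\operatorname{Re}\int\Gamma_-\Big(\partial_d+\frac{\partial_\theta^2}{2\epsilon^*}\Big)\Omega\ \ge\ e^{\beta/2}\Big\{1-\frac{\beta\epsilon^*}{\epsilon}\Big(\frac12+\delta\Big)\Big\}-e^{2\beta\delta}-\frac CL-o(1).
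$$
At $\delta=0$, the first two terms on the right sum to $\frac\beta2(1-\epsilon^*/\epsilon)+O(\beta^2)$. This is positive for small $\beta$, because $\epsilon>\epsilon^*$. Fix such a $\beta$, then a small $\delta$, and then a large $L$. The right side is then bounded below by a positive constant for all large $n$. By (16), $B$ is at least a positive constant times $h$, and hence times $n^{-1/2}$.

Both bounds hold for every rule that retains $\epsilon$, which completes the proof. ∎
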